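\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\symm}{\bigtriangleup}
\newcommand{\Z}{\mathbb{Z}}

\title{Sharp stability bounds for uniquely determined sets\\ from two directions in discrete tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of a uniquely determined binary image can be lost in a reconstruction whose row and column sums have a total error of at most $2\alpha$. We show that an image of $N$ points loses at most $\sqrt{\alpha(2+\log\alpha)N}$ of them, where the earlier bounds were of order $\alpha\sqrt N$. A refinement of this inequality is sharp up to a factor $1+O(1/\log\alpha)$, whatever the size $p$ of the intersection of the two images. For each fixed $\alpha$ we determine the largest loss up to a bounded additive term. For disjoint images we determine it up to $3\sqrt\alpha$, and exactly for infinitely many $\alpha$. Together these results give the largest loss asymptotically whenever $\alpha+p\to\infty$.

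\medskip\noindent
\emph{Key words:} Discrete tomography, Stability, Binary image, Uniquely determined set
\end{abstract}

\section{Introduction}

A binary image is a finite set of lattice points. In discrete tomography one is told how many of these points lie on each line in a few lattice directions, and one tries to recover the image from these line sums. For the horizontal and vertical directions, Gale \cite{gale} and Ryser \cite{ryser} found out which line sums can occur, and Ryser described the images that are determined by them.

Measured line sums contain errors, so uniqueness is only useful if it is stable. With three or more directions it need not be \cite{agt}. With two directions, Alpers and Brunetti \cite{alpers,ab} proved stability for a total error of 2. Van Dalen \cite{vd1} treated arbitrary errors and gave a further bound in \cite{vd2}. These bounds exceed the known examples by a factor that grows with the error, and closing the gap was left open in \cite{vd2}. The later estimates in \cite{dht} are of a different kind, as they depend on all the individual line sums.

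In this paper we close the gap. We give new upper bounds and new examples, and we show that they agree asymptotically in the whole range of the parameters.

\section{Notation and statement of the problems}\label{notation}

We follow the notation of \cite{vd1}. The point $(i,j)\in\Z^2$ lies in row $i$ and column $j$. For finite sets $F_1,F_2\subset\Z^2$, we write $r_i^{(h)}$ and $c_j^{(h)}$ for the number of points of $F_h$ in row $i$ and in column $j$. The \emph{error in the line sums} is
\[
\sum_i \bigl|r_i^{(1)}-r_i^{(2)}\bigr|+\sum_j \bigl|c_j^{(1)}-c_j^{(2)}\bigr|.
\]
Throughout, $\alpha$ is a positive integer such that this error is at most $2\alpha$, and $F_1$ is \emph{uniquely determined}: no other set has the same row and column sums. A set is uniquely determined if and only if, after a permutation of the rows and one of the columns, it has the \emph{triangular shape}
\[
\{(i,j): i\ge1,\ 1\le j\le r_i\},\qquad r_1\ge r_2\ge\cdots
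\]
(see \cite{ryser} and \cite[Theorem 2.3]{wang}). We assume that $F_1$ has this shape and that the points of $F_2$ have positive coordinates. We put
\[
N=|F_1|,\qquad p=|F_1\cap F_2|,\qquad u=|F_1\setminus F_2|=N-p.
\]
Let $U(\alpha,p)$ be the largest possible value of $u$ for given $\alpha$ and $p$, over all pairs with $|F_1|=|F_2|$. For such pairs $|F_1\symm F_2|=2u$. Logarithms without a base are natural.

The two problems posed in \cite{vd1} can be stated as follows.

\begin{prob}
Determine $U(\alpha,0)$, the largest size of $F_1$ when $F_1$ and $F_2$ are disjoint.
\end{prob}

Alpers and Brunetti \cite{ab} obtained the bound $\alpha^2$, and van Dalen \cite{vd1} lowered it to $\sum_{i\le\alpha}\lfloor\alpha/i\rfloor\sim\alpha\log\alpha$. When $\alpha$ is a power of 2, an example of Alpers \cite{alpers} has $\alpha+\frac12\alpha\log_2\alpha\approx0.72\,\alpha\log\alpha$ points. In Section~\ref{disjoint} we show that this example is exactly optimal, and we find $U(\alpha,0)$ for every $\alpha$ up to $3\sqrt\alpha$.

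\begin{prob}
Determine $U(\alpha,p)$ for general $p$.
\end{prob}

For $\alpha=1$ Alpers \cite{alpers} proved the sharp bound $u(u+1)/2\le N$. For general $\alpha$ it is shown in \cite{vd1} that $N\le(\alpha+p)(1+\log(\alpha+p))$ and that $u=O(\alpha\sqrt p+\alpha^2)$, and there are examples with $u\sim2\alpha\sqrt{p/(\alpha+1)}$ as $p\to\infty$. In \cite[Lemma 3]{vd2} it is shown that $2u\le\alpha\sqrt{8N+1}-\alpha$, and the concluding remarks of that paper suggest that a factor $\sqrt\alpha$ can be gained.

To state our answer, let
\[
\varphi(\theta)=(1+\theta)\log(1+\theta)+(1-\theta)\log(1-\theta)=\sum_{k\ge1}\frac{\theta^{2k}}{k(2k-1)},\qquad0\le\theta\le1,
\]
with $0\log0=0$. This function is convex, and
\begin{equation}\label{phi}
\theta^2\le\varphi(\theta)\le(2\log2)\,\theta^2.
\end{equation}
Our main result, proved in Section~\ref{general}, is
\[
N\varphi(u/N)\le\alpha(2+\log\alpha).
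\]
We also show that it determines $U(\alpha,p)$ up to a factor $1+O(1/\log\alpha)$, uniformly in $p$. This says little when $\alpha$ is small. In Section~\ref{fixed} we therefore prove that
\[
U(\alpha,p)=\sqrt{\kappa(\alpha)p}+O_\alpha(1)
\]
for an explicit rational number $\kappa(\alpha)$. We do not obtain an exact formula for $U(\alpha,p)$ that holds for all $\alpha$ and $p$. Section~\ref{unequal} deals with sets of different sizes and with two sets having the same line sums.

\section{Tents}\label{tents}

The earlier bounds rest on splitting $F_1\symm F_2$ into staircases. We use instead a packing problem in one dimension, which turns out to be equivalent to the original problem.

\begin{defn}
For real $r$ and $d\ge0$, the \emph{tent} with \emph{centre} $r$ and \emph{height} $d$ is the function
\[
T_{r,d}(x)=\max\{0,\,d-|x-r|\}.
\]
Its \emph{base} is $[r-d,r+d]$. An \emph{$\alpha$-packing} is a finite family of tents $T_{r_i,d_i}$, repetitions allowed, with integers $0\le d_i\le r_i$, such that $\Phi(x):=\sum_iT_{r_i,d_i}(x)\le\alpha$ for all real $x$.
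\end{defn}

Note that $d_i\le\alpha$ in an $\alpha$-packing. In the next two proofs we write
\[
D(j)=\sum_{k\le j}\bigl(c_k^{(1)}-c_k^{(2)}\bigr).
\]
The reduction to equal row sums in the first proof is taken from \cite{vd1}. The partial sums $D(j)$, and the device of moving a point along its row, are familiar from the Gale--Ryser theorem.

\begin{lem}\label{topacking}
Let $F_1$ and $F_2$ be finite subsets of $\Z^2$ such that
\begin{itemize}
\item $F_1$ is uniquely determined, and
\item the error in the line sums is at most $2\alpha$.
\end{itemize}
Then there is an $\alpha$-packing with $\sum r_i=N$ and $\sum d_i=u$.
\end{lem}

\begin{proof}
If some row has more points of $F_2$ than of $F_1$, remove a point of $F_2\setminus F_1$ from it. If it has fewer, add to $F_2$ a point of this row outside $F_1\cup F_2$, in a column with positive index. Each step lowers the error in the rows by 1, raises the error in the columns by at most 1, and preserves $F_1\cap F_2$. So we may assume that both sets have the same row sums $r_i$. The differences $c_k^{(1)}-c_k^{(2)}$ then add up to 0, and hence $D(j)\le\alpha$ for all $j$.

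Let row $i$ contain $d_i$ points of $F_1\setminus F_2$, and thus $d_i$ points of $F_2\setminus F_1$. If $j\le r_i$, this row contributes to $D(j)$ its number of points of $F_1\setminus F_2$ in columns up to $j$, which is at least $d_i-(r_i-j)$. If $j\ge r_i$, it contributes its number of points of $F_2\setminus F_1$ in columns beyond $j$, which is at least $d_i-(j-r_i)$. In both cases the contribution is at least $T_{r_i,d_i}(j)$. So $\Phi(j)\le D(j)\le\alpha$ for integers $j$, and $\Phi$ is linear between consecutive integers.
\end{proof}

\begin{lem}\label{equiv}
$U(\alpha,p)$ is the maximum of $\sum d_i$ over all $\alpha$-packings with $\sum(r_i-d_i)\le p$.
\end{lem}

\begin{proof}
By Lemma~\ref{topacking}, $U(\alpha,p)$ is at most this maximum. Conversely, take such a packing, with $r_1\ge r_2\ge\cdots$. Let $F_1$ be the set of triangular shape with row sums $r_i$. In row $i$, let $F_2$ occupy the columns $1,\dots,r_i-d_i$ and $r_i+1,\dots,r_i+d_i$. Then $D(j)=\Phi(j)\le\alpha$.

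Suppose that there are $j<k$ with $c_j^{(2)}>c_j^{(1)}$ and $c_k^{(2)}<c_k^{(1)}$, and choose them with $k-j$ minimal. Then $D(j)=\dots=D(k-1)<D(j-1)\le\alpha$. Since $c_j^{(2)}>c_j^{(1)}\ge c_k^{(1)}>c_k^{(2)}$, there is a row $i$ with $(i,j)\in F_2$ and $(i,k)\notin F_2$. Move the point $(i,j)$ of $F_2$ to $(i,k)$. This raises $D(j),\dots,D(k-1)$ by 1, so we still have $D\le\alpha$. It lowers the error by 2. By the triangular shape, it does not increase $|F_1\cap F_2|$.

After finitely many moves no such $j$ and $k$ exist. Then $D$ first rises from 0 and then falls to 0, so the error is $2\max D\le2\alpha$. Moreover $|F_1\setminus F_2|\ge\sum d_i$ and $p':=|F_1\cap F_2|\le p$. Finally, add to both sets the points in columns $1,\dots,p-p'$ of an unused row. The set $F_1$ stays uniquely determined, and the intersection now has $p$ points.
\end{proof}

\section{A sharp bound for the disjoint case}\label{disjoint}

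Define $\sigma:[0,\infty)\to\mathbb R$ by $\sigma(x)=\alpha x$ for $x\le1$ and
\[
\sigma(2^ly)=\tfrac12\alpha(l+1+y)\qquad(l=0,1,2,\dots,\quad1\le y\le2).
\]
Its successive slopes are $\alpha,\alpha/2,\alpha/4,\dots$, so it is concave. Also $\sigma(x)-\sigma(x/2)\le\alpha/2$, with equality for $x\ge1$.

\begin{thm}\label{thmdisjoint}
Let $F_1$ and $F_2$ be finite subsets of $\Z^2$ such that
\begin{itemize}
\item $F_1$ is uniquely determined,
\item the error in the line sums is at most $2\alpha$, and
\item $F_1\cap F_2=\emptyset$.
\end{itemize}
Put $m=\lfloor\log_2\alpha\rfloor$. Then
\[
|F_1|\le\sigma(\alpha)=\frac\alpha2\Bigl(m+1+\frac\alpha{2^m}\Bigr)\le\alpha+\frac12\alpha\log_2\alpha.
\]
\end{thm}

\begin{proof}
The packing of Lemma~\ref{topacking} has $d_i=r_i$ for all $i$. Put $S(x)=\sum_i\min(x,r_i)$. For $x\ge0$ we have $T_{r,r}(x)=2\min(x,r)-2\min(x/2,r)$, so the condition $\Phi\le\alpha$ is equivalent to
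\begin{equation}\label{doubling}
S(x)-S(x/2)\le\alpha/2\qquad(x\ge0).
\end{equation}
On $[0,1]$ we have $S(x)=\Phi(1)x\le\sigma(x)$. If $x\ge1$ and $S(x/2)\le\sigma(x/2)$, then \eqref{doubling} gives $S(x)\le\sigma(x)$. Hence $S\le\sigma$ everywhere. As $r_i\le\alpha$, we get $|F_1|=S(\alpha)\le\sigma(\alpha)$. The last inequality holds because $y-1\le\log_2y$ for $1\le y\le2$.
\end{proof}

The following example extends the dyadic example of Alpers to all $\alpha$.

\begin{exmp}\label{exdisjoint}
Let $h$ be an integer with $1\le2^h\le\alpha$, and put $X=\alpha/2^h$. Let $S_0$ agree with $\sigma$ on $[0,X]$ and at the points $X,2X,\dots,2^hX=\alpha$, be linear between these points, and be constant after $\alpha$. Then $S_0$ is concave and non-decreasing, and $S_0\le\sigma$.

The function $S_0$ satisfies \eqref{doubling}. For $x\le2X$ this follows by comparison with $\sigma$. For $2X\le x\le\alpha$ the left-hand side equals $\alpha/2$, since it does so at the points $2^lX$ and is linear between them. For $x\ge\alpha$ it is non-increasing.

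Let $c(x)$ be the left derivative of $S_0$, and let $F_1$ be the set of triangular shape with column sums $c_j=\lfloor c(j)\rfloor$. Its row sums give
\[
S(x)=\int_0^xc_{\lceil t\rceil}\,dt.
\]
As $c_{\lceil t\rceil}\le c(t)$, the function $S$ also satisfies \eqref{doubling}. By Lemma~\ref{equiv}, $U(\alpha,0)\ge\sum c_j$.

It remains to estimate the loss
\[
\sigma(\alpha)-\sum_jc_j=\sum_j\int_{j-1}^j(c(t)-c_j)\,dt.
\]
For $j\le X$ the function $c$ is constant on $(j-1,j]$, so the $j$-th term is less than 1. Beyond $X$ the function $c$ takes only the integer values $2^{h-1},\dots,2,1,0$, so there $c_j=c(j)$. By monotonicity, the terms with $j>X$ add up to at most the right limit of $c$ at $\lfloor X\rfloor$. This limit is at most $c(X)\le\alpha/X=2^h$. The loss is therefore at most $X+2^h$, which is at most $3\sqrt\alpha$ if we choose $\frac12\sqrt\alpha<2^h\le\sqrt\alpha$.

If $\alpha=2^hq$ for an integer $q\le2^h$, then $X=q$, and all slopes and break points of $S_0$ are integers. In that case there is no loss.
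\end{exmp}

\begin{cor}
We have $\sigma(\alpha)-3\sqrt\alpha\le U(\alpha,0)\le\sigma(\alpha)$ for all $\alpha$. If $\alpha=2^hq$ with integers $h\ge0$ and $1\le q\le2^h$, then $U(\alpha,0)=\sigma(\alpha)$.
\end{cor}

For instance, $U(12,0)=33$, attained with row sums $12,6,3,2,2,2,1,1,1,1,1,1$.

\section{A sharp bound for general $\alpha$}\label{general}

For real $r>0$ and $0\le d\le r$, put
\[
f(r,d)=\int_0^\infty T_{r,d}(x)\,\frac{dx}x=(r+d)\log(r+d)-2r\log r+(r-d)\log(r-d)=r\varphi(d/r).
\]
Fix $0<\theta<1$ and put
\[
\xi=\frac1\theta,\qquad A=\log\frac{1+\theta}{1-\theta},\qquad B=-\log(1-\theta^2).
\]
Then $A=\varphi'(\theta)$ and $A\theta-B=\varphi(\theta)$. By convexity,
\begin{equation}\label{tangent}
f(r,d)\ge Ad-Br,\qquad\text{with equality if }r=d\xi.
\end{equation}
We would like to integrate the inequality $\Phi\le\alpha$ against $dx/x$, but this measure has infinite mass. The next lemma shows that, for heights between 1 and $\alpha$, a mass of $2+\log\alpha$ is enough to keep \eqref{tangent}.

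\begin{lem}\label{weights}
There are numbers $w_1,w_2,\ldots\ge0$ such that
\begin{itemize}
\item[(i)] $\sum_jw_jT_{r,d}(j)\ge Ad-Br$ for all integers $r,d$ with $1\le d\le\min(r,\alpha)$, and
\item[(ii)] $\sum_jw_j\le2+\log\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
For $\xi-1<y\le\xi$ let
\[
\ell_y(x)=\frac{2y+1-x}{y(y+1)}
\]
be the affine function that agrees with $1/x$ at $y$ and at $y+1$. Define $\omega_1$ on $(0,\infty)$ by $\omega_1(x)=1/x$ for $x\le\xi-1$ and
\[
\omega_1(y+k)=\max\{0,\ell_y(y+k)\}\qquad(\xi-1<y\le\xi,\quad k=0,1,2,\dots).
\]
Put $\omega(x)=\omega_1(x/\alpha)/\alpha$. Since $1/x$ is convex,
\begin{equation}\label{omega}
0\le\omega(x)\le1/x,\qquad\text{and}\qquad\omega(x)=1/x\ \text{ for }x\le\alpha(\xi+1).
\end{equation}
Our weights are
\[
w_j=A-Bj\quad(1\le j\le\xi),\qquad w_j=\int T_{j,1}\,\omega\quad(j>\xi).
\]
They are non-negative, as $A-B\xi=f(\xi,1)>0$. If $\xi$ is an integer, both formulas give the same value at $j=\xi$. For integers $r$ and $d$ we will use the identity
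\begin{equation}\label{interp}
T_{r,d}=\sum_jT_{r,d}(j)\,T_{j,1}.
\end{equation}

\emph{Proof of (i) for $r\ge d\xi$.}
If $T_{r,d}(j)\ne0$, then $j\ge r-d+1\ge d(\xi-1)+1\ge\xi$. By \eqref{interp}, the sum in (i) is therefore $\int T_{r,d}\,\omega$. If $r\le\alpha\xi$, this integral equals $f(r,d)$ by \eqref{omega}, and \eqref{tangent} applies.

Now let $r>\alpha\xi$. For $0\le\delta\le\alpha$, the derivative of $\int T_{r,\delta}\,\omega-A\delta$ with respect to $\delta$ is
\[
\int_{r-\delta}^{r+\delta}\omega-A\le\log\frac{r+\delta}{r-\delta}-A\le0.
\]
So it suffices to treat $d=\alpha$. With $\rho=r/\alpha>\xi$, we must then show that $\int T_{\rho,1}\,\omega_1\ge A-B\rho$. For $\xi-1<y\le\xi$, the numbers $T_{\rho,1}(y+k)$, $k\ge0$, are the coefficients that express $\rho$ as a convex combination of its two neighbours among the points $y+k$. Hence
\begin{align*}
\int T_{\rho,1}\,\omega_1&\ge\int_{\xi-1}^\xi\sum_{k\ge0}T_{\rho,1}(y+k)\,\ell_y(y+k)\,dy=\int_{\xi-1}^\xi\ell_y(\rho)\,dy\\
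&=\int_{\xi-1}^\xi\Bigl(\frac1y+\frac1{y+1}\Bigr)dy-\rho\int_{\xi-1}^\xi\Bigl(\frac1y-\frac1{y+1}\Bigr)dy=A-B\rho.
\end{align*}

\emph{Proof of (i) for $r<d\xi$.}
Put $v_j=A-Bj$ for $j\le\xi$ and $v_j=f(j,1)$ for $j\ge\xi$. As $r+d<\alpha(\xi+1)$, we have $w_j=v_j$ whenever $T_{r,d}(j)\ne0$. So it is enough to show that
\[
\Delta(r,d):=\sum_jv_jT_{r,d}(j)-Ad+Br\ge0
\]
for all integers $1\le d\le r$. We use induction on $d$. If $r-d+1\ge\xi$, the sum equals $f(r,d)$, and \eqref{tangent} applies. If $d=1$ and $r<\xi$, then $\Delta(r,d)=0$.

There remains the case $e:=d-1\ge1$ and $r-e<\xi$. Put $R=e\xi$, so that $r-1<\xi+e-1\le R$. For every real $x$ we have
\[
T_{x+1,e+1}-T_{x,e}=2\sum_{k=1}^eT_{x+k,1}+T_{x+e+1,1}.
\]
The function $x\mapsto f(x,1)$ is decreasing, so for $k\ge1$
\[
v_{r-1+k}\ge f\bigl(\max(r-1+k,\xi),1\bigr)\ge f(R+k,1).
\]
Using the identity first with $x=r-1$ and then with $x=R$, we find
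\begin{align*}
\sum_jv_j\bigl(T_{r,d}(j)-T_{r-1,d-1}(j)\bigr)&\ge2\sum_{k=1}^ef(R+k,1)+f(R+e+1,1)\\
&=f(R+1,e+1)-f(R,e)\ge A-B.
\end{align*}
The last step is \eqref{tangent}, which is an equality at $(R,e)$. Thus $\Delta(r,d)\ge\Delta(r-1,d-1)\ge0$.

\emph{Proof of (ii).}
Put $n=\lfloor\xi\rfloor$ and $\eta(y)=\{y\}(1-\{y\})$, where $\{y\}$ is the fractional part. From
\[
\sum_{k\ge0}\max\{0,y+1-k\}=\tfrac12(y+1)(y+2)+\tfrac12\eta(y)
\]
we obtain
\[
\int_{\xi-1}^\infty\omega_1=\frac12+\log\frac\xi{\xi-1}+I(\xi),\qquad I(\xi)=\int_{\xi-1}^\xi\frac{\eta(y)\,dy}{2y(y+1)}.
\]
Furthermore,
\[
\sum_{j>n}w_j=\int_n^{n+1}\frac{x-n}x\,dx+\int_{n+1}^\infty\omega,\qquad\int_{n+1}^\infty\omega=\log\frac{\alpha(\xi-1)}{n+1}+\int_{\xi-1}^\infty\omega_1.
\]
So $\sum_jw_j=\log\alpha+C(\xi)$, where
\[
C(\xi)=nA-\frac{n(n+1)}2B+\frac32-n\log\Bigl(1+\frac1n\Bigr)+\log\frac\xi{n+1}+I(\xi).
\]
Regard $A$, $B$ and $n$ as functions of $\xi$. Then $C$ is continuous on $(1,\infty)$, because the two formulas for $w_\xi$ agree when $\xi$ is an integer. We have
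\[
A'=\frac{-2}{\xi^2-1},\qquad B'=\frac{-2}{\xi(\xi^2-1)},\qquad I'=\frac{-\eta(\xi)}{\xi(\xi^2-1)}.
\]
Between consecutive integers this gives
\[
C'(\xi)=\frac{(\xi-n)^2+n-1-\eta(\xi)}{\xi(\xi^2-1)}=\frac{\xi-1-2\eta(\xi)}{\xi(\xi^2-1)}.
\]
So $C$ decreases on $(1,\frac32)$ and increases on $(\frac32,\infty)$. As $\xi\downarrow1$ we have $A-B\to2\log2$ and $I\to\log2-\frac12$, so $C\to1+\log2$. As $\xi\to\infty$ we have $C\to2-\frac12+\frac32-1=2$. Hence $C\le2$.
\end{proof}

\begin{thm}\label{main}
Let $F_1\ne\emptyset$ and $F_2$ be finite subsets of $\Z^2$ such that
\begin{itemize}
\item $F_1$ is uniquely determined, and
\item the error in the line sums is at most $2\alpha$.
\end{itemize}
Let $N=|F_1|$ and $u=|F_1\setminus F_2|$. Then
\[
N\varphi(u/N)\le\alpha(2+\log\alpha).
\]
In particular, $u\le\sqrt{\alpha(2+\log\alpha)N}$.
\end{thm}

\begin{proof}
Take the packing of Lemma~\ref{topacking}, and add the inequalities of Lemma~\ref{weights}(i) for all its tents; they hold trivially when $d_i=0$. For every $0<\theta<1$ we get
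\[
Au-BN\le\sum_jw_j\Phi(j)\le\alpha(2+\log\alpha).
\]
If $0<u<N$, choose $\theta=u/N$. If $u=N$, let $\theta\to1$. If $u=0$, there is nothing to prove. The second statement follows from \eqref{phi}.
\end{proof}

The constant 2 cannot be lowered: the $1$-packing $T_{1,1},T_{2,1},\dots,T_{n,1}$ has $u=n$ and $N=n(n+1)/2$.

We now show that Theorem~\ref{main} is sharp for every $p$. The function $G(u)=f(p+u,u)$ has $G(0)=0$ and $G'(u)=2\log\frac{p+2u}{p+u}$, so it is convex and increases to infinity. For $\alpha\ge2$, let $u^*=u^*(\alpha,p)$ be the positive solution of
\[
(p+u^*)\,\varphi\Bigl(\frac{u^*}{p+u^*}\Bigr)=\alpha\log\alpha.
\]

\begin{exmp}\label{exgeneral}
Let $\log\alpha>5$ and $p\ge0$. Put $\theta=u^*/(p+u^*)\in(0,1]$ and $M=\alpha/\varphi(\theta)$, so that
\[
u^*=\theta M\log\alpha,\qquad p=(1-\theta)M\log\alpha.
\]
We will take tents whose height is about $\theta$ times their centre, with the $i$-th centre near $M/i$. Put $R_0=2/\theta$ and $R=\theta M/4$. By \eqref{phi}, $\alpha/(16\log2)\le R/R_0\le\alpha/8$, so
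\[
\log\alpha-\tfrac52\le\log(R/R_0)\le\log\alpha.
\]
For $0<\rho\le R$ define
\[
\nu(\rho)=M\int_\rho^R\Bigl(\frac1{y^2}-\frac1{Ry}\Bigr)dy.
\]
This function decreases from $\infty$ to 0. Let $t\mapsto\rho(t)$ be its inverse, and put $k=\lfloor\nu(R_0)\rfloor$ and $\rho_i=\rho(i)$ for $1\le i\le k$. Then $R_0\le\rho_i\le R$ and $k\le M/R_0=\theta M/2$. By monotonicity, $\sum\rho_i$ lies between $J-R$ and $J$, where
\[
J=\int_0^{\nu(R_0)}\rho(t)\,dt=M\Bigl(\log\frac R{R_0}-1+\frac{R_0}R\Bigr).
\]
As $R\le M/4$, it follows that
\begin{equation}\label{sumrho}
M\bigl(\log\alpha-\tfrac{15}4\bigr)\le\sum_i\rho_i\le M\log\alpha.
\end{equation}

We claim that $\sum_iT_{\rho_i,\theta\rho_i}(x)\le\alpha$ for all $x$. The sum vanishes for $x\le0$ and is non-increasing for $x\ge R$, so let $0<x\le R$. The function $\tau(\rho)=T_{\rho,\theta\rho}(x)$ is non-decreasing up to $\rho=x$, where its value is $\theta x$, and non-increasing afterwards. A sum of such a function over integers exceeds its integral by at most its maximum. Hence
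\[
\sum_i\tau(\rho_i)\le\theta x+\int_0^\infty\tau(\rho(t))\,dt=\theta x+M\int_0^R\frac{\tau(\rho)}{\rho^2}\,d\rho-\frac4\theta\int_0^R\frac{\tau(\rho)}\rho\,d\rho.
\]
The substitution $y=x/\rho$ gives $\int_0^\infty\tau(\rho)\rho^{-2}d\rho=f(1,\theta)=\varphi(\theta)$. Also
\[
\int_0^R\frac{\tau(\rho)}\rho\,d\rho\ge\int_{x/(1+\theta)}^x\frac{(1+\theta)\rho-x}\rho\,d\rho=x\bigl(\theta-\log(1+\theta)\bigr)\ge\frac{\theta^2x}4.
\]
So the sum is at most $M\varphi(\theta)=\alpha$, as claimed.

Finally we round. Put
\[
q_i=\lfloor(1-\theta)\rho_i\rfloor,\qquad d_i=\lfloor\theta\rho_i-\tfrac12\rfloor\ge1,\qquad r_i=q_i+d_i.
\]
The base $[q_i+1,q_i+1+2d_i]$ of $T_{r_i+1,d_i}$ lies in that of $T_{\rho_i,\theta\rho_i}$, so $T_{r_i+1,d_i}\le T_{\rho_i,\theta\rho_i}$. Shifting all tents by 1, we see that the $T_{r_i,d_i}$ form an $\alpha$-packing. By \eqref{sumrho},
\[
\sum_i(r_i-d_i)\le(1-\theta)M\log\alpha=p,\qquad\sum_id_i\ge\theta\sum_i\rho_i-\tfrac32k\ge\theta M\bigl(\log\alpha-\tfrac92\bigr).
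\]
\end{exmp}

\begin{thm}\label{uniform}
For all $\alpha\ge2$ and $p\ge0$,
\[
\Bigl(1-\frac5{\log\alpha}\Bigr)u^*(\alpha,p)\le U(\alpha,p)\le\Bigl(1+\frac2{\log\alpha}\Bigr)u^*(\alpha,p).
\]
\end{thm}

\begin{proof}
The lower bound is trivial if $\log\alpha\le5$. Otherwise it follows from Example~\ref{exgeneral} and Lemma~\ref{equiv}. For $t=1+2/\log\alpha$, convexity gives $G(tu^*)\ge tG(u^*)=\alpha(2+\log\alpha)$. So the upper bound follows from Theorem~\ref{main}.
\end{proof}

\begin{rem}
By \eqref{phi}, $u^*$ is within constant factors of $\alpha\log\alpha+\sqrt{\alpha p\log\alpha}$. As $\alpha\to\infty$, Theorem~\ref{uniform} gives $U\sim\frac12\alpha\log_2\alpha$ if $p/(\alpha\log\alpha)\to0$, and $U\sim\sqrt{\alpha p\log\alpha}$ if $p/(\alpha\log\alpha)\to\infty$. The factor that can be gained in \cite[Lemma 3]{vd2} is thus of order $\sqrt{\alpha/\log\alpha}$. For $p=0$ the need for the logarithm is already visible in Alpers' example; we now see that it is needed for every $p$.
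\end{rem}

\section{The optimal constant for fixed $\alpha$}\label{fixed}

In this section $\alpha$ is fixed, and the $O$-terms may depend on it. For $0\le k\le\alpha$ consider the points
\[
P_k=\Bigl(\frac{k(k+1)}{2k+1},\frac\alpha{2k+1}\Bigr),\qquad Q_k=\Bigl(\frac\alpha{2k+1},\frac{k(k+1)}{2k+1}\Bigr)
\]
in the $(t,y)$-plane. Their first coordinates lie in $[0,\alpha]$, and $P_0=(0,\alpha)$, $Q_0=(\alpha,0)$. Let the graph of $g:[0,\alpha]\to[0,\infty)$ be the lower boundary of their convex hull, and put
\[
\kappa(\alpha)=4\int_0^\alpha g(t)\,dt.
\]
We first show that each of these points gives a local upper bound. Then we construct periodic packings that attain these bounds. The first half of the next proof is close to an estimate for $\sum d_i^2$ in \cite[Section 5]{vd1}.

\begin{lem}\label{local}
Suppose that $a$ tents of an $\alpha$-packing have their centres in an interval of length $b$, and that their heights add up to $v$. If $(t,y)$ is one of the points $P_k$, $Q_k$, then
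\[
v\le ta+y(b+2\alpha).
\]
\end{lem}

\begin{proof}
Discard the other tents. Every integer $d$ satisfies
\begin{equation}\label{chord}
(2k+1)d\le d^2+k(k+1),\qquad\text{with equality for }d\in\{k,k+1\}.
\end{equation}
A tent of height $d$ has area $d^2$, and all bases lie in an interval of length $b+2\alpha$. So $\sum d_i^2\le\alpha(b+2\alpha)$. Adding \eqref{chord} over the tents proves the statement for $P_k$.

For $Q_k$, let $I_i$ and $I_i'$ be the sets of integers in $(r_i-d_i,r_i]$ and in $(r_i,r_i+d_i]$. Let $e_j$ be the number of $i$ with $j\in I_i$, and $e_j'$ the number with $j\in I_i'$. Then $\sum e_j=\sum e_j'=v$. If $r_i\le r_h$, we have $|I_i\cap I_h|\le T_{r_h,d_h}(r_i)$ and $|I_i'\cap I_h'|\le T_{r_i,d_i}(r_h)$. Summing over all ordered pairs $(i,h)$ gives
\[
\sum_j\bigl(e_j^2+e_j'^2\bigr)\le2\sum_i\Phi(r_i)\le2\alpha a.
\]
Each of the sequences $(e_j)$, $(e_j')$ has at most $b+\alpha+1\le b+2\alpha$ non-zero terms. Adding \eqref{chord} over these terms gives $2(2k+1)v\le2\alpha a+2k(k+1)(b+2\alpha)$.
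\end{proof}

A \emph{pattern} is a family of tents with integer centres and positive integer heights that has an integer period $b\ge1$ and whose sum is the constant $\alpha$. If one period contains $a$ tents of total height $v$, the \emph{line} of the pattern is $at+by=v$.

\begin{lem}\label{pattern}
Suppose $\alpha=KL+\varepsilon s$, where $K,L,s$ are integers with $0\le s<\min(K,L)$ and $\varepsilon=\pm1$. If $\varepsilon=1$, there is a pattern whose line contains $P_K$ and $Q_L$. If $\varepsilon=-1$, there is one whose line contains $P_{K-1}$ and $Q_{L-1}$. For $s=0$ both lines are $Lt+Ky=KL$.
\end{lem}

\begin{proof}
Put $n=K+L+\varepsilon-2s\ge1$ and
\[
b_1=(K+\varepsilon)(K-s),\qquad b=b_1+K(L-s)=Kn-\varepsilon s.
\]
Write $[d;m]=1+z^d+\dots+z^{(m-1)d}$, and let $E=[1;s]$, which is 0 if $s=0$. Define
\[
H=E+z^K[K;n]\quad\text{if }\varepsilon=1,\qquad H=E+z^{K+s-1}[K;n]\quad\text{if }\varepsilon=-1.
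\]
We compute modulo $z^b-1$. From $z^{Kn}\equiv z^{\varepsilon s}$ and $1-z^s=E(1-z)$ we get, in both cases,
\[
H(1-z^K)\equiv E(1-z^{K+\varepsilon}).
\]
The polynomials $X=z^{b_1}[K;L-s]\,H$ and $Y=[K+\varepsilon;K-s]\,E$ have non-negative integer coefficients, and
\begin{equation}\label{cancel}
X(1-z^K)^2+Y(1-z^{K+\varepsilon})^2\equiv\bigl((z^{b_1}-z^b)+(1-z^{b_1})\bigr)E(1-z^{K+\varepsilon})\equiv0.
\end{equation}

For each monomial $z^q$ of $X$, counted with multiplicity, take the tents of height $K$ whose bases start at the points of $q+b\Z$. Do the same for $Y$ with height $K+\varepsilon$. The slope of a tent with base $[q,q+2d]$ jumps by $1,-2,1$ at $q,q+d,q+2d$, and these jumps are recorded by $z^q(1-z^d)^2$. By \eqref{cancel}, the slope of the sum of our tents has no jumps. Being periodic, the sum is constant.

We have $X(1)=(L-s)(n+s)$ and $Y(1)=s(K-s)$. So one period has
\[
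a=X(1)+Y(1)=Ln-\varepsilon s,\qquad v=Ka+\varepsilon Y(1)=KLn-\varepsilon s^2,
\]
and its tents have total area $K^2a+(2\varepsilon K+1)Y(1)=\alpha b$. The constant is therefore $\alpha$.

All heights are $K$ or $K+\varepsilon$, so the case of equality in \eqref{chord} gives
\[
(2K+\varepsilon)v=K(K+\varepsilon)a+\alpha b.
\]
Interchanging $K$ and $L$ interchanges $a$ and $b$ and leaves $v$ and $\alpha$ unchanged. Hence also
\[
(2L+\varepsilon)v=\alpha a+L(L+\varepsilon)b.
\]
These two equations say that the stated points are on the line. For $s=0$ we have $(a,b,v)=n(L,K,KL)$.
\end{proof}

\begin{lem}\label{cover}
The interval $[0,\alpha]$ can be divided into finitely many intervals, each of which has a pattern with $g(t)\le(v-at)/b$ throughout that interval.
\end{lem}

\begin{proof}
Call two of the points $P_k$, $Q_k$ \emph{linked} if they are equal or lie on the line of one pattern. It suffices to find a chain of linked points from $P_0$ to $Q_0$. Indeed, every $t\in[0,\alpha]$ then lies between the first coordinates of two consecutive points of the chain, and the segment joining them lies on or above the graph of $g$.

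Let $m=\lfloor\sqrt\alpha\rfloor$ and $1\le K\le m$. Write $\alpha=KL+s$ with $0\le s<K$, so that $L\ge K$. If $s=0$, Lemma~\ref{pattern} links $P_{K-1}$ to $P_K$. If $s>0$, it links $P_K$ to $Q_L$. Applied to $\alpha=K(L+1)-(K-s)$, it also links $P_{K-1}$ to $Q_L$. So there is a chain from $P_0$ to $P_m$. With the roles of $K$ and $L$ reversed, we get a chain from $Q_0$ to $Q_m$.

Finally, $P_m$ and $Q_m$ are linked. If $\alpha=m^2+m$, they are equal. Otherwise $\alpha=m^2+s$ with $0\le s<m$, or $\alpha=(m+1)^2-s$ with $1\le s\le m$, and Lemma~\ref{pattern} applies.
\end{proof}

\begin{thm}\label{thmfixed}
For every fixed $\alpha\ge1$,
\[
U(\alpha,p)=\sqrt{\kappa(\alpha)\,p}+O(1).
\]
\end{thm}

\begin{proof}
Write $\kappa=\kappa(\alpha)$. Let $(t_m,y_m)$ be the vertices of the graph of $g$, including its endpoints. Each of them is one of the points $P_k$, $Q_k$. Let $\chi_m$ be 1 at $t_m$, 0 at the other $t_{m'}$, linear in between, and 0 outside $[0,\alpha]$. On $[0,\alpha]$ we then have
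\[
\sum_m\chi_m(t)=1,\qquad\sum_mt_m\chi_m(t)=t,\qquad\sum_my_m\chi_m(t)=g(t).
\]
Take an $\alpha$-packing with $\sum r_i=N>0$ and $\sum d_i=u$, and let $\lambda>0$. For $0<\zeta<1$ the set $\{x:\chi_m(\lambda x)>\zeta\}$ is an interval. Apply Lemma~\ref{local} to the tents centred in it, and integrate over $\zeta$. This gives
\[
\sum_i\chi_m(\lambda r_i)(d_i-t_m)\le y_m\Bigl(\frac1\lambda\int\chi_m+2\alpha\Bigr).
\]
Summing over $m$, we find that the terms $d_i-\lambda r_i$ with $\lambda r_i\le\alpha$ add up to at most $\kappa/(4\lambda)+O(1)$. The other terms $d_i-\lambda r_i$ are negative. Hence
\[
u\le\lambda N+\frac\kappa{4\lambda}+O(1),
\]
uniformly in $\lambda$. The choice $\lambda=\sqrt{\kappa/(4N)}$ yields $u\le\sqrt{\kappa N}+O(1)$. With $N=p+u$, this implies $u\le\sqrt{\kappa p}+O(1)$.

For the lower bound, let $\Lambda$ be large. For each interval $Z$ of Lemma~\ref{cover}, take those tents of its pattern whose base is contained in $\Lambda Z$. Together they form an $\alpha$-packing with
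\[
\sum d_i=\mu_1\Lambda+O(1),\qquad\sum r_i=\mu_2\Lambda^2+O(\Lambda),
\]
where, with $a,b,v$ depending on $Z$,
\[
\mu_1=\sum_Z\int_Z\frac vb\,dt,\qquad\mu_2=\sum_Z\int_Z\frac{at}b\,dt>0.
\]
By Lemma~\ref{cover}, $\mu_1-\mu_2\ge\kappa/4$. Therefore $\mu_1^2\ge4\mu_2(\mu_1-\mu_2)\ge\kappa\mu_2$. For large $p$, choose $\Lambda=\sqrt{p/\mu_2}-c$, with a constant $c$ so large that $\sum r_i\le p$. Lemma~\ref{equiv} then gives
\[
U(\alpha,p)\ge\mu_1\sqrt{p/\mu_2}-O(1)\ge\sqrt{\kappa p}-O(1).\qedhere
\]
\end{proof}

\begin{rem}
For $\alpha=1,2,3,4$ the values of $\kappa(\alpha)$ are $2$, $16/3$, $82/9$, $40/3$. The examples in \cite{vd1} give $u^2/p\to4\alpha^2/(\alpha+1)$, that is, $2$, $16/3$, $9$, $64/5$. So they are asymptotically optimal for $\alpha=1$ and $\alpha=2$, but not for $\alpha=3$. Letting $p\to\infty$ in Theorem~\ref{uniform} shows that $\kappa(\alpha)=\alpha\log\alpha+O(\alpha)$ as $\alpha\to\infty$.
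\end{rem}

\section{Unequal sizes and equal line sums}\label{unequal}

Lemma~\ref{topacking} does not assume that $|F_1|=|F_2|$. Together with Lemma~\ref{equiv}, it shows that $|F_1\setminus F_2|\le U(\alpha,p)$ for sets of any sizes. The difference of the sizes is at most the error in the rows and at most the error in the columns, so it is at most $\alpha$. Thus in general
\[
|F_1\symm F_2|\le2U(\alpha,p)+\alpha.
\]

Theorem~\ref{main} also applies to line sums that do not determine the image. We argue as in \cite{vd2}, where the corresponding bounds are $2\alpha\sqrt{8|F_2|+1}-2\alpha$ and $8\alpha^2$.

\begin{cor}
Let $F_1$, $F_2$ and $F_3$ be finite subsets of $\Z^2$ of the same size such that
\begin{itemize}
\item $F_1$ is uniquely determined,
\item $F_2$ and $F_3$ have the same row and column sums, and
\item the error in the line sums between $F_1$ and $F_2$ is at most $2\alpha$.
\end{itemize}
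Then $|F_2\symm F_3|\le4\sqrt{\alpha(2+\log\alpha)|F_2|}$. If $F_2$ and $F_3$ are disjoint, then $|F_2|\le4\alpha(2+\log\alpha)$.
\end{cor}

\begin{proof}
We have $|F_2\symm F_3|\le2|F_1\setminus F_2|+2|F_1\setminus F_3|$, and Theorem~\ref{main} bounds both terms. For disjoint sets the left-hand side is $2|F_2|$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{alpers} A. Alpers, \emph{Instability and stability in discrete tomography}, Ph.D. thesis, Technische Universit\"at M\"unchen, 2003.

\bibitem{ab} A. Alpers, S. Brunetti, Stability results for the reconstruction of binary pictures from two projections, \emph{Image Vision Comput.} 25 (2007) 1599--1608.

\bibitem{agt} A. Alpers, P. Gritzmann, L. Thorens, Stability and instability in discrete tomography, in: \emph{Digital and Image Geometry}, Lecture Notes in Comput. Sci. 2243, Springer, 2001, 175--186.

\bibitem{vd1} B. van Dalen, Stability results for uniquely determined sets from two directions in discrete tomography, arXiv:0804.0316.

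\bibitem{vd2} B. van Dalen, On the difference between solutions of discrete tomography problems, arXiv:0806.3722.

\bibitem{dht} B. van Dalen, L. Hajdu, R. Tijdeman, Bounds for discrete tomography solutions, arXiv:1104.5589.

\bibitem{gale} D. Gale, A theorem on flows in networks, \emph{Pacific J. Math.} 7 (1957) 1073--1082.

\bibitem{ryser} H.J. Ryser, Combinatorial properties of matrices of zeros and ones, \emph{Canad. J. Math.} 9 (1957) 371--377.

\bibitem{wang} Y.R. Wang, Characterization of binary patterns and their projections, \emph{IEEE Trans. Comput.} 24 (1975) 1032--1035.

\end{thebibliography}

\end{document}
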